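# A short proof that a plurigenus equal to one forces the Albanese map to be surjective

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Hacon proved that a smooth complex projective variety with $P_m=1$ for some $m\ge 2$ maps onto its Albanese variety. We give a proof that uses neither Kawamata's theorem on varieties of Kodaira dimension zero, nor the Iitaka fibration, nor generic vanishing, nor weak positivity. Their place is taken by a pointwise computation with differential forms on a cyclic cover.

## Introduction

This note uses classical Hodge theory, Kollár's vanishing theorem and the Fourier–Mukai transform to give a direct proof of the main theorem of [CH2].

The subject goes back to Ueno's Conjecture K [U], which predicts that a variety of Kodaira dimension zero is birationally an étale fiber bundle over its Albanese variety. The first part of that conjecture is the following.

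**Theorem (Kawamata [Ka]).** *The Albanese map of a smooth projective variety with $\kappa(X)=0$ is onto, and its fibers are connected.*

For surjectivity, it turned out that one or two plurigenera are enough.

**Theorem (Kollár [Ko1]; Ein–Lazarsfeld [EL]).** *Each of the conditions $P_3(X)=1$ and $P_1(X)=P_2(X)=1$ implies that the Albanese map is onto.*

Both cases are contained in the statement that we reprove here.

**Theorem 1 (Chen–Hacon [CH2]).** *Let $X$ be a smooth complex projective variety and $m\ge2$ an integer with $P_m(X)=1$. Then $\mathrm{alb}_X(X)=\mathrm{Alb}(X)$.*

As observed in [CH2], this and the main result of [CH1] settle a conjecture of Kollár [Ko2, 18.13].

**Corollary 2.** *A smooth projective variety with $q(X)=\dim X$ and $P_m(X)=1$ for some $m\geq 2$ is birational to an abelian variety.*

The costly part of the earlier proofs of Theorem 1 is finding enough positivity in $K_X$ to apply Kollár's vanishing theorem. Two methods have been used.

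* Chen and Hacon apply Kawamata's theorem to the fibers of the Iitaka fibration and map its base to a quotient of $\mathrm{Alb}(X)$. They then invoke the comparison of base loci in [CH1, Lemma 2.1]. Kawamata's theorem in turn rests on positivity of direct images [Ka] or, in the short proof of [EL], on the Green–Lazarsfeld theorems [GL1], [GL2].
* Jiang [J], extending [Ko1] and [HP], obtains surjectivity in the larger range $0<P_m(X)\le 2m-2$. He uses Ueno's theorem on subvarieties of abelian varieties, Viehweg's weak positivity, asymptotic multiplier ideals and Hacon's generic vanishing criterion.

The later structure theory of direct images of pluricanonical bundles [HPS], [LoPS] also depends on generic vanishing. We get the required positivity from the following elementary statement instead.

**Theorem 3.** *Let $f:X\to A$ be a morphism from a smooth projective variety to an abelian variety, and suppose that only finitely many translations preserve $f(X)$. If $P_m(X)=1$ for some $m\ge1$, then $f_*\omega_X^{\otimes m}$ has a coherent subsheaf $\mathcal E$ with*
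$$h^0(A,\mathcal E)=1,\qquad h^1(A,\mathcal E)=0.$$

The sheaf $\mathcal E$ comes from an $m$-th root of the pluricanonical form. A nonzero class in $H^1(A,\mathcal E)$ would produce, by Serre duality and Hodge symmetry, a nonzero constant vector field tangent to $f(X)$.

Apart from textbook facts, our proof of Theorem 1 quotes only the results of Mukai and Kollár stated in §1. The proofs in [CH2] and [J] use the Fourier–Mukai transform and Kollár's theorem too, in addition to the tools listed above. We make no case distinction on $\kappa(X)$, and the surjectivity in Kawamata's theorem comes out as a consequence.

**Sources of the ideas.** Dividing by the stabilizer of the Albanese image is Ueno's reduction. The cyclic cover and its eigensheaves are standard; see [EV], [EL, Remark 2.3] and [HPS]. The closest precedent for §2 is [EL, Proposition 2.2], whose use of one-forms vanishing at a general point is adapted in Lemma 2.2. Conjugating cohomology classes into holomorphic forms is the method of [GL1]. Proposition 2.3 is related to the finer results on cup products in [CH2, §2] and [LPS], but is proved directly. Testing a sheaf against transforms of ample line bundles follows [Hac]. The way the proof ends, by rounding, Kollár vanishing and a transform of rank one, is due to Chen and Hacon. In particular, Lemma 1.2.3 is a version of [CH2, Proposition 1.2.1]. We prove these final steps in full.

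## 0. Conventions and Notations

(0.1) The ground field is $\mathbb C$. The variety $X$ is smooth, projective and connected, of dimension $n\geq1$. We put $P_m(X)=h^0(X,\omega_X^{\otimes m})$ and $q(X)=h^0(X,\Omega^1_X)$.

(0.2) Linear and numerical equivalence are written $\sim$ and $\equiv$. The integral and fractional parts of a $\mathbb Q$-divisor $\Delta$ are $\lfloor\Delta\rfloor$ and $\{\Delta\}$.

(0.3) On an abelian variety $A$, translation by $x$ is $t_x$. We use translations to identify every tangent space with $T_0A=H^0(A,\Omega_A^1)^\vee$. The *stabilizer* of a closed subset $W\subset A$ is the closed subgroup $\{x\in A: W+x=W\}$.

## 1. Preliminaries

### 1.1 Kollár's vanishing theorem

**Theorem 1.1.1 ([Ko2, Corollary 10.15]).** *Let $f:X\to Z$ be a morphism to a projective variety and $H$ an ample $\mathbb Q$-divisor on $Z$. Let $\Gamma$ be a $\mathbb Q$-divisor on $X$ with simple normal crossing support and coefficients in $[0,1)$. If $N$ is an integral divisor with $N\equiv K_X+\Gamma+f^*H$, then $H^i(Z,f_*\mathcal O_X(N))=0$ for $i>0$.*

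This is usually stated for a surjection onto a normal variety. The form above follows by applying that case to the normalization of $f(X)$, which is finite over $Z$.

### 1.2 Fourier–Mukai transforms

Let $A$ be an abelian variety with dual $\hat A$. Write $p,\hat p$ for the projections of $A\times\hat A$ and $\mathcal P$ for the normalized Poincaré bundle. Points $x\in A$ and $y\in\hat A$ give line bundles $\mathcal P_x$ on $\hat A$ and $\mathcal P_y$ on $A$. Set
$$\hat{\mathcal S}(\mathcal F)=\hat p_*(p^*\mathcal F\otimes\mathcal P),\qquad \mathcal S(\mathcal G)=p_*(\hat p^*\mathcal G\otimes\mathcal P).$$
A line bundle $L$ on $\hat A$ defines a homomorphism $\phi_L:\hat A\to A$ by $t_y^*L\cong L\otimes\mathcal P_{\phi_L(y)}$. It is an isogeny if $L$ is ample, and it is zero exactly when $L\cong\mathcal P_x$ for some $x$.

**Theorem 1.2.1 (Mukai [M, 2.2, 3.1, 3.11]).**

1. *The functor $R\hat{\mathcal S}$ is an equivalence between the bounded derived categories of coherent sheaves on $A$ and on $\hat A$.*
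2. *One has $R\hat{\mathcal S}(\mathcal F\otimes\mathcal P_y)\cong t_y^*R\hat{\mathcal S}(\mathcal F)$ and $R\hat{\mathcal S}(t_{-x}^*\mathcal F)\cong R\hat{\mathcal S}(\mathcal F)\otimes\mathcal P_{x}$.*
3. *If $M$ is an ample line bundle on $\hat A$, then $R\mathcal S(M)=\mathcal S(M)$ is a vector bundle, and $\phi_M^*\mathcal S(M)^\vee$ is a direct sum of copies of $M$.*

Ampleness can be tested after a finite surjective pullback, so the vector bundle $\mathcal S(M)^\vee$ in (3) is ample [L, §6.1].

**Lemma 1.2.2.** *A coherent sheaf $\mathcal E$ on $A$ with $H^0(A,\mathcal E)\neq0$ and $H^1(A,\mathcal E)=0$ receives a nonzero map from an ample vector bundle.*

*Proof.* Since $H^1(A,\mathcal E)=0$, cohomology and base change [Har, III.12.11] shows that the fiber of $\hat{\mathcal S}(\mathcal E)$ at the origin surjects onto $H^0(A,\mathcal E)$. Thus $\hat{\mathcal S}(\mathcal E)\ne0$. For $M$ sufficiently ample on $\hat A$, the projection formula gives
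$$0\neq H^0(\hat{\mathcal S}(\mathcal E)\otimes M)=H^0(p^*\mathcal E\otimes\mathcal P\otimes\hat p^*M)=\mathrm{Hom}(\mathcal S(M)^\vee,\mathcal E).\qquad\square$$

**Lemma 1.2.3.** *Let $\mathcal F$ be a coherent sheaf on $A$ with $h^0(A,\mathcal F)=1$ and $H^i(A,\mathcal F\otimes\mathcal P_y)=0$ for all $i>0$ and $y\in\hat A$. If the support of $\mathcal F$ has finite stabilizer, then it is a point.*

*Proof.* The Euler characteristic of $\mathcal F\otimes\mathcal P_y$ does not depend on $y$, so $h^0(\mathcal F\otimes\mathcal P_y)=1$ for all $y$. By base change, $R\hat{\mathcal S}(\mathcal F)$ is a line bundle $L$. By (1) and (2), the isomorphism $t_y^*L\cong L\otimes\mathcal P_{\phi_L(y)}$ yields
$$\mathcal F\otimes\mathcal P_y\cong t_{-\phi_L(y)}^*\mathcal F .$$
The connected group $\phi_L(\hat A)$ therefore stabilizes the support of $\mathcal F$, and so $\phi_L=0$. Hence $L\cong\mathcal P_x=R\hat{\mathcal S}(\mathbb C(x))$ for some $x\in A$. By (1), $\mathcal F$ is the skyscraper sheaf $\mathbb C(x)$. $\square$

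## 2. A Vanishing Theorem on the Cyclic Cover

Fix $m\ge1$ and a nonzero section $s\in H^0(X,\omega_X^{\otimes m})$. The $m$-th roots of $s$ form a reduced hypersurface $Y_0$ in the total space of $\omega_X$. It is finite and flat over $X$, and it carries a tautological $n$-form. In local coordinates, if $dx=dx_1\wedge\dots\wedge dx_n$ and $s=\varphi\,dx^{\otimes m}$, the hypersurface is $z^m=\varphi(x)$ and the form is $z\,dx$. The group $G$ of $m$-th roots of unity acts on $Y_0$ by $z\mapsto\zeta z$, with quotient $X$.

Let $Y\to Y_0$ be a $G$-equivariant projective resolution [Ko3, §3.4]; we allow $Y$ to be disconnected. Let $\nu:Y\to X$ be the projection and $\sigma\in H^0(Y,\omega_Y)$ the pullback of the tautological form. It is nonzero on a dense open subset of $Y$.

A differential form $\eta$ on $Y$ has *weight* $k\in\mathbb Z/m$ if $\zeta^*\eta=\zeta^k\eta$ for all $\zeta\in G$. Thus $\sigma$ has weight $1$, and forms pulled back from $X$ have weight $0$.

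Let $f:X\to A$ be a morphism to an abelian variety, and put $W=f(X)$ and $g=f\circ\nu$. The $n$-forms of weight $1$ make up a direct summand
$$\mathcal E\subset g_*\omega_Y .$$

**Lemma 2.1.** *There is an injection $\mathcal E\hookrightarrow f_*\omega_X^{\otimes m}$ sending $\sigma$ to $s$. In particular, if $P_m(X)=1$ then $H^0(A,\mathcal E)=\mathbb C\sigma$.*

*Proof.* Let $\eta$ be a section of $\mathcal E$ over an open set $U$ that meets $W$. The rational function $\eta/\sigma$ is $G$-invariant, so it equals $\nu^*h$ for a rational function $h$ on $X$. We send $\eta$ to $hs$, and must check that $hs$ is regular on $f^{-1}(U)$.

In local coordinates,
$$\eta\wedge\bar\eta=\nu^*\big(|h|^2|\varphi|^{2/m}\,dx\wedge d\bar x\big).$$
Since $\eta$ is holomorphic and $\nu$ is proper, $|h|^2|\varphi|^{2/m}$ is locally integrable. Multiplying by the locally bounded function $|\varphi|^{2-2/m}$, we see that $h\varphi$ is locally square integrable. Hence it has no poles. $\square$

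For the rest of this section, assume that $P_m(X)=1$ and that $W$ has finite stabilizer.

**Lemma 2.2.** *If $\beta\in H^0(Y,\Omega_Y^{n-1})$ has weight $1$, then $g^*\alpha\wedge\beta=0$ for every $\alpha\in H^0(A,\Omega^1_A)$.*

*Proof.* The $n$-form $g^*\alpha\wedge\beta$ has weight $1$, so by Lemma 2.1 it is a constant multiple of $\sigma$. The constant is linear in $\alpha$. Hence there is a vector $v\in T_0A$ with
$$g^*\alpha\wedge\beta=\alpha(v)\,\sigma\qquad\text{for all }\alpha .$$
Every $w$ in a suitable dense Zariski open subset of the smooth locus of $W$ is the image of a point $y\in Y$ with $\sigma(y)\ne0$. If $\alpha$ annihilates $T_wW$, then $g^*\alpha$ vanishes at $y$, and so $\alpha(v)=0$. This says that $v\in T_wW$.

The constant vector field $v$ is thus tangent to $W$ along this open set. For small $t$ its flow, which is translation by $\exp(tv)$, carries a nonempty Euclidean open subset of $W$ into $W$. Such a subset is Zariski dense, so $\exp(tv)$ stabilizes $W$. The stabilizer is finite, and therefore $v=0$. $\square$

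**Proposition 2.3.** $H^1(A,\mathcal E)=0$.

*Proof.* Since $\mathcal E$ is a direct summand, the Leray spectral sequence gives inclusions
$$H^1(A,\mathcal E)\subset H^1(A,g_*\omega_Y)\subset H^1(Y,\omega_Y).$$
Represent a class in $H^1(A,\mathcal E)$ by a Čech cocycle $(\eta_{ij})$ on a finite open cover $(U_i)$ of $A$. Choose a smooth partition of unity $(\rho_j)$ on $A$ subordinate to this cover. Up to sign, the image of the class in $H^1(Y,\omega_Y)$ is represented by the $\bar\partial$-closed $(n,1)$-form $\xi$ with
$$\xi|_{g^{-1}(U_i)}=\sum_j g^*(\bar\partial\rho_j)\wedge\eta_{ij}.$$
This form has weight $1$.

By Serre duality, $H^1(Y,\omega_Y)$ is dual to $H^{n-1}(Y,\mathcal O_Y)$. By Hodge symmetry, every class in the latter group is represented by the conjugate of a holomorphic $(n-1)$-form. It is therefore enough to show that
$$\int_Y\xi\wedge\bar\beta=0\qquad\text{for all }\beta\in H^0(Y,\Omega_Y^{n-1}).$$
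Decomposing $\beta$ into eigenforms, we may assume that it has some weight $k$.

If $k\ne1$ in $\mathbb Z/m$, the integrand has weight $1-k\neq0$. The integral is $G$-invariant, so it vanishes.

If $k=1$, the integrand vanishes at every point. Indeed, each $\bar\partial\rho_j$ is a $(0,1)$-form on $A$, hence a combination with smooth coefficients of forms $\bar\alpha$ with $\alpha\in H^0(A,\Omega_A^1)$. By Lemma 2.2, $g^*\bar\alpha\wedge\bar\beta=0$. $\square$

Lemma 2.1 and Proposition 2.3 together prove Theorem 3.

## 3. Proof of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Let $T$ be the identity component of the stabilizer of $\mathrm{alb}_X(X)$. Put $A=\mathrm{Alb}(X)/T$, let $f:X\to A$ be the induced map, and let $W=f(X)$. Since $\mathrm{alb}_X(X)$ is the full preimage of $W$, the stabilizer of $W$ is finite.

It suffices to show that $W$ is a point. In that case $\mathrm{alb}_X(X)$ is a coset of $T$. The differences of its points generate $\mathrm{Alb}(X)$, so $T=\mathrm{Alb}(X)$.

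Let $D$ be the unique member of $|mK_X|$, and let $H$ be an ample divisor on $A$.

**Step 1.** *There are an integer $r>0$ and an effective divisor $B$ with $rD\sim f^*H+B$.*

Theorem 3 and Lemma 1.2.2 give an ample vector bundle $V$ and a nonzero map $V\to f_*\mathcal O_X(D)$. The adjoint map $f^*V\to\mathcal O_X(D)$ is nonzero, hence generically surjective. The same is then true of
$$f^*\big(\mathrm{Sym}^rV\otimes\mathcal O_A(-H)\big)\longrightarrow\mathcal O_X(rD-f^*H).$$
For large $r$ the source is globally generated, because $V$ is ample. So the target has a nonzero section.

**Step 2.** *$W$ is a point.*

We may assume that $D+B$ has simple normal crossing support. To arrange this, take a log resolution $\mu:X'\to X$ and replace $D$ and $B$ by $\mu^*D+mK_{X'/X}$ and $\mu^*B+rmK_{X'/X}$. This preserves $W$, the plurigenus and the relation of Step 1.

Since $m\ge2$, we can choose a rational $\varepsilon>0$ with $r\varepsilon\le1-\frac1m$ and $\lfloor\varepsilon B\rfloor=0$. Set
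$$\Delta=\Big(1-\frac1m-r\varepsilon\Big)D+\varepsilon B,\qquad N=D-\lfloor\Delta\rfloor,\qquad \mathcal F=f_*\mathcal O_X(N).$$
From $0\le\Delta\le D+\varepsilon B$ we get $0\le N\le D$. Hence $h^0(A,\mathcal F)=1$. Moreover $\mathcal F$ contains $\mathcal O_W$, so its support is exactly $W$.

The relations $K_X\equiv\frac1mD$ and $f^*H+B\equiv rD$ give $K_X+\Delta+\varepsilon f^*H\equiv D$, that is,
$$N\equiv K_X+\{\Delta\}+\varepsilon f^*H .$$
Twisting by $f^*\mathcal P_y$ does not change this numerical class. Theorem 1.1.1 therefore gives $H^i(A,\mathcal F\otimes\mathcal P_y)=0$ for all $i>0$ and all $y\in\hat A$. By Lemma 1.2.3, $W$ is a point. $\square$

**Remark.** Step 1 already shows that $\dim W\le\kappa(X)$. For $\kappa(X)=0$, this proves the surjectivity in Kawamata's theorem without even using Theorem 1.1.1.

**Remark.** The hypothesis $m\ge2$ enters only in the choice of $\varepsilon$, and it cannot be dropped. Let $C'\to C$ be a connected étale double cover of a curve of genus $2$, and let $E$ be an elliptic curve. Let $X$ be the quotient of $C'\times E$ by the involution acting as the deck transformation on $C'$ and as $-1$ on $E$. Then $P_1(X)=1$ and $q(X)=2$, but the Albanese image of $X$ is a curve.

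*Proof of Corollary 2.* By Theorem 1, the Albanese map is surjective, and so it is generically finite. Pulling back a nonzero holomorphic top form gives $P_1(X)\geq1$. It follows that
$$1\le P_1(X)\le P_2(X)\le P_m(X)=1.$$
By [CH1, Theorem 3.2], a smooth projective variety with $P_1=P_2=1$ and irregularity equal to its dimension is birational to an abelian variety. This is the only place where a result of [CH1] is used. $\square$
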